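# Exact ladder of phonon-Josephson resonances in atomtronic circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the chemical potential difference that survives in a ring-shaped Bose-Einstein condensate with two Josephson barriers after a sudden population imbalance. We use the acoustic approximation and keep all phonon modes. The long-time average exists and is given by one formula for every coupling strength and resonance order. It is an integer number of phonon quanta plus a harmonic measure fixed explicitly by the initial state. The formula has no fit parameters. It yields the resonance edges, exactly periodic antiresonances between them, and quantized steps at strong coupling, and it extends to barriers of unequal height.

## I. INTRODUCTION

A Josephson junction develops an extra dc current when its frequency matches a mode of an attached cavity. In superconductors this produces the Fiske steps [1], whose standard theory keeps a single damped mode [2]. Junctions terminated by a multimode line have been treated by expansions at large bias [3] and by special mode-locked solutions [4]. In these systems a source fixes the bias and losses select the final state.

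An atomic Bose-Einstein condensate (BEC) has neither a source nor losses. The two-mode model predicts that a large population imbalance remains self-trapped [5]. Bidasyuk, Prikhodko, and Weyrauch [6] found in simulations of the Gross-Pitaevskii equation (GPE) that resonant phonons reduce this imbalance. The final chemical potential difference, plotted against the initial one, forms a ladder. Its resonances lie somewhat above the phonon frequencies, and half-integer resonances appear when one barrier is closed. They reproduced the symmetric ladder numerically with a circuit containing two fitted parameters.

Later studies described phonons as a bath that damps Josephson oscillations [7,8], mapped the regimes of a box trap numerically [9], and developed Josephson spectroscopy in linear response [10]. To our knowledge, the ladder itself has not been calculated analytically. The difficulty is that the phonon spectrum is equidistant, so the harmonics of the Josephson current resonate with infinitely many modes at once.

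In the present work we obtain the whole ladder without truncating the modes or expanding in the coupling. We use the acoustic model of Refs. [7,8], a classical massless boundary sine-Gordon theory. Its integrability is known [11], and our conserved matrix is a version of Sklyanin's construction [12]; see Ref. [13] for related delay equations. We also borrow the idea that rotation numbers and growth rates are conjugate harmonic functions [14]. This idea underlies the known expressions for frequencies as harmonic measures in self-adjoint problems [15], and mean rotation rates are also known for finite-gap sine-Gordon solutions [16]. The present problem is not self-adjoint and in general has infinitely many complex branch points. The new results are the formula (10), its consequences, and its extension (22).

## II. THEORETICAL SETUP

Two thin barriers divide the ring into a left and a right arc, each of length $\ell$. On both arcs the coordinate $x$ runs from barrier 1 to barrier 2. Let $n_0$ be the line density, $M$ the atomic mass, and $c$ the speed of sound. The linearized hydrodynamic equations are

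$$\hbar\,\partial_t\theta=-\frac{Mc^2}{n_0}\,\delta n,\qquad \partial_t\delta n=-\frac{\hbar n_0}{M}\,\partial_x^2\theta .$$

Put $\phi=\theta_{\rm R}-\theta_{\rm L}$, and let $\phi_j$ be its value at barrier $j$, which carries the current $I_j\sin\phi_j$. Current conservation gives

$$\partial_t^2\phi=c^2\partial_x^2\phi,\qquad c\,\partial_x\phi|_{0}=\kappa_1\sin\phi_1,\qquad c\,\partial_x\phi|_{\ell}=-\kappa_2\sin\phi_2, \tag{1}$$

with $\kappa_j=2McI_j/\hbar n_0$. The chemical potential difference $\Delta\mu(t)$ is the spatial average of $\hbar\,\partial_t\phi$. We idealize the preparation as a uniform state, $\phi=\phi_0$ and $\partial_t\phi=\Delta>0$ at $t=0$.

The travel time along an arc is $T=\ell/c$, and $\Omega=2\pi/T$ is the phonon frequency of Ref. [6]. The two-mode parameters are related to ours by $\hbar\omega_C=2Mc^2$ and $\omega_C\omega_J=(\kappa_1+\kappa_2)/T$. The model requires $\hbar\Delta,\hbar\kappa_j,\hbar\Omega\ll Mc^2$, but the ratios of these frequencies are arbitrary. Throughout, "exact" refers to Eq. (1) and not to the full GPE.

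Let $u(t)=(\partial_t-c\partial_x)\phi|_0$ and $v(t)=(\partial_t+c\partial_x)\phi|_\ell$ be the waves leaving the two barriers. Then

$$\begin{aligned}\dot\phi_1&=v(t-T)-\kappa_1\sin\phi_1,& u(t)&=v(t-T)-2\kappa_1\sin\phi_1,\\ \dot\phi_2&=u(t-T)-\kappa_2\sin\phi_2,& v(t)&=u(t-T)-2\kappa_2\sin\phi_2,\end{aligned}\tag{2}$$

with $u=v=\Delta$ on $[-T,0)$. These equations can be solved step by step for all times. They conserve the energy

$$\int_{t-T}^{t}(u^2+v^2)\,dt'-4\kappa_1\cos\phi_1-4\kappa_2\cos\phi_2 . \tag{3}$$

Hence $\phi_1$ stays within a bounded distance of the spatial average of $\phi$. The final chemical potential difference is therefore $\hbar\bar\omega$, where

$$\bar\omega=\lim_{t\to\infty}\frac1{\hbar t}\int_0^t\Delta\mu\,dt'=\lim_{t\to\infty}\frac{\phi_1(t)}{t}. \tag{4}$$

The existence of this limit is part of our result.

Until Sec. IV we take $\kappa_1=\kappa_2=\kappa$. Then $u=v$ and $\phi_1=\phi_2\equiv\phi(t)$, and with $\tau=T$,

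$$\dot\phi=u(t-\tau)-\kappa\sin\phi,\qquad u(t)=u(t-\tau)-2\kappa\sin\phi . \tag{5}$$

We assume $\Delta>\kappa\sin\phi_0$, so that the phase initially advances.

### Conserved spectrum of the trapped condensate

Introduce a complex parameter $k$ and the matrices

$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad R(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix},$$

$$Q(t)=\tfrac12\,[k\sigma+u(t)J],\qquad D(t)=k-\kappa R(\phi(t)).$$

We have $[\sigma,R]=-2J\sin\phi$ and $dR/d\phi=JR=-RJ$. Equation (5) therefore gives $\dot D=Q(t)D-DQ(t-\tau)$.

Let $\dot U=QU$ with $U(0)=1$. Then $D(t)U(t-\tau)$ solves the same equation as $U(t)$, so

$$D(t)\,U(t-\tau)=U(t)\,\mathcal M,\qquad \mathcal M=[k-\kappa R(\phi_0)]\,e^{-\tau(k\sigma+\Delta J)/2}. \tag{6}$$

The constant matrix $\mathcal M$ has determinant $k^2-\kappa^2$ and trace $2kF$. Its eigenvalues are $\lambda=kF+y$ with $y^2=G(k)$, where

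$$\begin{gathered}W^2=\Delta^2-k^2,\qquad S=\frac{\sin(\pi W/\Omega)}{W},\\ F=\cos\frac{\pi W}{\Omega}+\kappa S\cos\phi_0,\qquad G=\kappa^2-k^2(1-F^2).\end{gathered}\tag{7}$$

Let $\Sigma$ be the Riemann surface of $y$, with the sheets separated at zeros of $G$ of even order. For a point $P=(k,y)$ we write $P^*=(k,-y)$ and $\lambda^*=\lambda(P^*)$. The eigenvector $e(P)$ can locally be chosen holomorphic and nonzero.

The *bands* are the intervals of the positive $k$ axis on which $G<0$. They are finite in number, and their union $B$ is a bounded subset of $k>\kappa$.

On a band the two sheets are distinguished by the sign of $q(e)=2\,{\rm Im}(e_1\bar e_2)$. The symmetric part of $J\mathcal M$ has determinant $-G>0$ and trace $2kS(\Delta-\kappa\sin\phi_0)$, so it is definite with the sign of $S$. Since ${\rm Re}(e^\dagger J\mathcal Me)=-q\,{\rm Im}\,\lambda$, we find

$${\rm sgn}\,q=-{\rm sgn}(S\,{\rm Im}\,y). \tag{8}$$

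As a function of $E=W^2$, $F$ is the Kronig-Penney discriminant [17], and we use its standard properties:

- The zeros of $1-F^2$ are real.
- The set $|F|<1$ consists of consecutive intervals $\mathcal I_0,\mathcal I_1,\dots$, with $\mathcal I_m\subset(m^2\Omega^2,(m+1)^2\Omega^2)$ for $m\ge1$.
- Each $\mathcal I_m$ contains exactly one zero $E_{m+1}$ of $F$.

Moreover, $F/S=W\cot(\pi W/\Omega)+\kappa\cos\phi_0$ decreases strictly with $E$ between its poles, and it is positive for $E\le-\kappa^2\cos^2\phi_0$. Thus the numbers $A_j=(\kappa^2+E_j)^{1/2}$ exceed $\kappa|\sin\phi_0|$. They are the values of $\Delta$ at which $F$ vanishes at $k=\kappa$.

## III. PHONON-JOSEPHSON RESONANCES

Let $N$ be the number of $A_j$ below $\Delta$. Equivalently, $N$ is the number of zeros of $F$ in $k>\kappa$.

Take the part of $\Sigma$ above ${\rm Re}\,k>0$ and cut it along the bands. Let $X(P)$ be the bounded harmonic function on this domain that vanishes above the imaginary axis and takes the values

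$$\chi=\mp\,{\rm sgn}(S\,{\rm Im}\,y) \tag{9}$$

on the upper and lower lips of the cuts, respectively. Let $P_\kappa$ be the point $k=\kappa$, $y=\kappa F(\kappa)$. Our main result is that the limit (4) always exists and equals

$$\boxed{\ \bar\omega=\Omega\left[N+\tfrac12X(P_\kappa)\right]\ } \tag{10}$$

for $\Delta\ne A_j$, while

$$\bar\omega=(j-\tfrac12)\,\Omega\qquad\text{for }\Delta=A_j . \tag{11}$$

We first discuss these formulas and derive Eq. (10) at the end of the section.

The function $X$ is a signed harmonic measure. Start a planar Brownian path at $k=\kappa$ and continue $y$ along it. Assign the score $\chi$ if the path first hits a band, and zero if it first hits the imaginary axis. Then $X(P_\kappa)$ is the mean score.

Stopping the path also at $|k|=\rho$, with score zero, changes $X$ by at most the harmonic measure of that semicircle, $(4/\pi)\arctan(\kappa/\rho)$. Any prescribed accuracy thus involves only finitely many zeros of the explicit function $G$.

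If $B$ is empty, then $\bar\omega=0$. Otherwise let $k_1=\inf B$. A nonzero score requires hitting the ray $[k_1,\infty)$. The map $\arcsin(k/k_1)$ takes the half-plane slit along this ray to a strip of width $\pi/2$, which gives

$$|\bar\omega-N\Omega|\le\frac{\Omega}{\pi}\arcsin\frac{\kappa}{k_1}<\frac{\Omega}{2}. \tag{12}$$

### Steps and antiresonances

During the first interval of length $\tau$ the phase obeys $\dot\phi=\Delta-\kappa\sin\phi$. For real $k$, twice the polar angle of a real solution of $\dot\psi=Q\psi$ obeys

$$\dot w=u(t)-k\sin w . \tag{13}$$

At $k=\kappa$ this equation is solved by $w(t)=\phi(t+\tau)$.

Apply $e^{\tau(\kappa\sigma+\Delta J)/2}$ to the unit vector at angle $\phi_0/2$ and project the result back onto that vector. This shows that $F(\kappa)$ is a positive multiple of $\cos\{[\phi(\tau)-\phi_0]/2\}$. The advance $\phi(\tau)-\phi_0$ vanishes at $\Delta=\kappa\sin\phi_0$ and increases strictly with $\Delta$, so it equals $(2j-1)\pi$ at $\Delta=A_j$. Hence $N$ is the number of phase slips before the first sound wave arrives, rounded to the nearest integer.

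At $k=\kappa$ the matrix $U(t)\mathcal MU(t)^{-1}=D(t)U(t-\tau)U(t)^{-1}$ has rank one. Its kernel lies at the angle $\phi(t+\tau)/2$ and its range at the angle $[\phi(t)+\pi]/2$. For $\Delta=A_j$ its trace vanishes, so kernel and range coincide. By continuity in $t$,

$$\phi(t+\tau)=\phi(t)+(2j-1)\pi\qquad\text{for all }t\ge0 .$$

This proves Eq. (11). At these antiresonances the current is exactly periodic, and $\bar\omega$ depends on neither $\kappa$ nor $\phi_0$.

The ladder $\bar\omega(\Delta)$ is continuous. A Brownian path almost surely avoids the zeros of $G$. For $\Delta\neq A_j$, a sufficiently small change of $\Delta$ then alters neither its end point nor its score, and bounded convergence applies.

As $\Delta\to A_j$, the end of a band approaches $\kappa$, because $G=0$ and $G'=-2\kappa$ there in the limit. The path hits this band nearby with probability tending to one and scores ${\rm sgn}(SF)|_{k=\kappa}$. This sign is $+1$ below $A_j$ and $-1$ above it, so both limits agree with Eq. (11).

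### Resonance edges

By Eq. (7), the bands are the parts of the intervals $\mathcal I_m$ on which

$$\mathcal V(E)\equiv E+\frac{\kappa^2}{1-F^2}<\Delta^2 .$$

The entire function $1-F^2$ has order $1/2$ and only real zeros, so its logarithm is concave on $\mathcal I_m$. Hence $\mathcal V$ is strictly convex there, and it diverges at both ends. Exactly one band therefore opens for each phonon mode $m\ge1$, at the *edge*

$$\Delta_m^2=\min_{E\in\mathcal I_m}\mathcal V(E). \tag{14}$$

We have $\mathcal V\ge E+\kappa^2$, while $\mathcal V=A_{m+1}^2$ and $\mathcal V'=1$ at $E_{m+1}$. It follows that

$$A_m<\sqrt{m^2\Omega^2+\kappa^2}<\Delta_m<A_{m+1}. \tag{15}$$

Thus step $N=m$ contains exactly one edge, and it always lies above the phonon frequency. This agrees with the upward shift seen in Ref. [6]. At weak coupling no band opens near $\Omega/2$, which is consistent with the near absence of a subharmonic resonance in those GPE simulations.

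For $\cos\phi_0=0$ we have $\mathcal V=W^2+\kappa^2/\sin^2(\pi W/\Omega)$. Its minimum lies at $\pi W/\Omega=z=m\pi+\eta$ with $0<\eta<\pi/2$, where

$$\frac{z\sin^3\eta}{\cos\eta}=\Big(\frac{\pi\kappa}{\Omega}\Big)^2,\qquad \Delta_m=\frac\Omega\pi\sqrt{z^2+z\tan\eta}. \tag{16}$$

The new band is born at $k=\kappa/\sin\eta$, below all existing bands. At the edge, Eq. (12) therefore gives $\bar\omega<\Omega z/\pi$, so that

$$\Delta_m^2-\bar\omega^2>(\Omega/\pi)^2\,z\tan\eta . \tag{17}$$

The imbalance is permanently reduced at every edge, for any coupling. For small $\eta$ one finds $\eta\simeq(\pi\kappa^2/m\Omega^2)^{1/3}$. This slow decrease with $m$ accounts for higher resonances being about as pronounced as the first.

Ref. [6] uses $^{87}$Rb with $\ell=4\pi\,\mu$m, $\omega_C/2\pi=851$ Hz and $\omega_J/2\pi=0.68$ Hz. These values give $\Omega/2\pi\approx111$ Hz and $\kappa/\Omega\approx0.147$. For $\cos\phi_0=0$, Eqs. (16) and (12) yield $\Delta_1\approx1.19\,\Omega$, $\Delta_2\approx2.15\,\Omega$, and $\bar\omega(\Delta_1)<1.07\,\Omega$. That trap is only moderately deep in the acoustic regime, so these numbers are estimates.

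### Weak and strong coupling

Two limits check Eq. (10). First let $\kappa\to0$ with $2\Delta/\Omega$ not an integer. Only the band starting at $k_1\simeq\kappa/|\sin(\pi\Delta/\Omega)|$ matters, and its score is ${\rm sgn}\sin(2\pi\Delta/\Omega)$. Then $X\to2(\Delta/\Omega-N)$ and $\bar\omega\to\Delta$, as it must.

Next let $\tau\to0$ at fixed $\omega_C\omega_J=2\kappa/\tau$, which is the pendulum limit. For a rotating pendulum there is one band $(k_-,k_+)$, where $k_+\pm k_-$ are the extreme values of $\dot\phi$. Its harmonic measure is $X\simeq\kappa/[k_-K(k_-/k_+)]$, with $K$ the complete elliptic integral as a function of the modulus. Equation (10) then gives the known rotation frequency $\pi k_+/[2K(k_-/k_+)]$.

The opposite limit is inaccessible to a two-mode model. Let $\kappa\to\infty$ at fixed $\Omega$, fixed $\phi_0$ with $\cos\phi_0\ge0$, and fixed $E_\kappa=\Delta^2-\kappa^2>0$. The zeros $E_j$ equal $(j-\frac12)^2\Omega^2$ if $\cos\phi_0=0$ and tend to $j^2\Omega^2$ otherwise. Provided $E_\kappa$ is not one of these values,

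$$\bar\omega\to N\Omega . \tag{18}$$

The ladder thus becomes a quantized staircase without any damping or external bias.

To prove this for $N\ge1$, work in the $E$ plane, where $G=0$ reads $F^2=(E_\kappa-E)/(\Delta^2-E)$. Each $E_j$ has a pair of nearby roots. Their separation is of order $\delta$, where $\delta=\kappa^{-1}$ for $\cos\phi_0=0$ and $\delta=\kappa^{-2}$ otherwise. The first $N$ pairs bound the bands, and the others are complex.

Since $X(P^*)=-X(P)$, the function $X$ vanishes at every complex branch point. By the maximum principle it vanishes on a continuum of diameter of order $\delta$ attached to that point. Choose such continua at $L$ different pairs.

The function $|X|$, extended by zero to the image of the imaginary axis, is subharmonic off the bands. Hence $|X(P_\kappa)|\le p$, where $p$ is the probability of hitting a band before any of the $L$ continua.

All $N+L$ sets have logarithmic capacity of order $\delta$ [18]. They stay at distances of order one from each other and from $E_\kappa$. Let $V_i=\int\ln|E-E'|\,d\nu_i(E')$ be their equilibrium potentials, and set

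$$f=\frac1L\sum_{\rm continua}V_i-\frac1N\sum_{\rm bands}V_i .$$

This function is bounded and harmonic off the sets. Up to $O(1)$, it equals $|\ln\delta|/N$ on the bands, $-|\ln\delta|/L$ on the continua, and zero at $E_\kappa$. The mean value property gives $p\to N/(N+L)$. Since $L$ is arbitrary, $X(P_\kappa)\to0$. For $N=0$ there are no bands and Eq. (18) is immediate.

### Derivation of the mean frequency

The derivation of Eq. (10) has three steps. We determine the growth rate of the solutions $\psi=Ue$, express the rotation of the phase through it, and identify it with a Green function.

*Step 1: the growth rate.* Define

$$h_n(P)=\frac1n\ln\frac{\|U(n\tau)e(P)\|}{\|e(P)\|}.$$

The Hermitian part of $Q$ is $\sigma\,{\rm Re}\,k/2$, so $|h_n|\le\tau|{\rm Re}\,k|/2$. Apart from the vanishing term $n^{-1}\ln\|e\|$, the $h_n$ are subharmonic on $\Sigma$.

We use the compactness theorem for such functions [19]. A locally bounded sequence has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $h$. Where $h$ is continuous, $h_n\le h+o(1)$ locally uniformly along this subsequence.

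Let $\psi$ and $\psi^*$ be the solutions belonging to $P$ and $P^*$. Their determinant is constant. They are eigenvectors of

$$\mathcal M(t)=U(t)\mathcal MU(t)^{-1}=D(t)U(t-\tau)U(t)^{-1},$$

whose norm is at most $(|k|+\kappa)e^{\tau|{\rm Re}\,k|/2}$ for all $t$. The projector $[\mathcal M(t)-\lambda^*]/2y$ has norm $\|\psi\|\|\psi^*\|/|\det(\psi,\psi^*)|$. Hence $\|\psi\|\|\psi^*\|$ is bounded above and below in time, and

$$h_n(P)+h_n(P^*)=O(1/n)$$

locally uniformly where $G\ne0$. Thus both $h$ and $-h$ are subharmonic, so $h$ is harmonic on all of $\Sigma$ and odd under $P\to P^*$. The upper bounds at $P$ and $P^*$ together give pointwise convergence wherever $G\neq0$.

Equation (6) implies $\lambda^n\psi(n\tau)=D(n\tau)\cdots D(\tau)e$. The singular values of $D$ are $|k\pm\kappa|$, and $\lambda\lambda^*=k^2-\kappa^2$. Therefore

$$\varepsilon\equiv h+\frac12\ln\Big|\frac{\lambda}{\lambda^*}\Big|\qquad\text{satisfies}\qquad|\varepsilon|\le\frac12\left|\,\ln\Big|\frac{k+\kappa}{k-\kappa}\Big|\,\right|. \tag{19}$$

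Two subsequential limits thus differ by a harmonic function on $\Sigma$ that tends to zero as $k\to\infty$. By the maximum principle they coincide, so the whole sequence $h_n$ converges.

Finally, $h$ is invariant under the conjugation $(k,y)\to(\bar k,\bar y)$. On a band, conjugation exchanges the sheets, so $h=\varepsilon=0$ there. On the rest of the ray $k\ge\kappa$ it fixes each sheet, so $\partial_\perp h=0$ there. Here $\partial_\perp$ denotes $\partial/\partial\,{\rm Im}\,k$.

*Step 2: the rotation.* Put $\zeta_\pm=\psi_1\pm i\psi_2$, so that $|\zeta_\pm|^2=\|\psi\|^2\pm q(\psi)$. For real $k$ the flow conserves $q$ and acts as $\zeta_+\to\alpha\zeta_++\beta\zeta_-$ with $|\beta|<|\alpha|$.

For a solution with $q\ge0$, let $\vartheta(t,k)$ be the increase of $\arg\zeta_+$ up to time $t$. It lies within $\pi/2$ of the increase of $\arg\alpha$, so the choice of solution matters only by a bounded amount. By Eq. (13), $\vartheta(t,\kappa)=\phi(t)/2+O(1)$.

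Fix $k_\infty$ beyond the last band and cover $[\kappa,k_\infty]$ by finitely many segments that are straight in local coordinates on $\Sigma$. On the bands choose the sheet with $q>0$. Elsewhere $q=0$ and either sheet will do. Near each segment let $\tilde h$ be the harmonic conjugate of $h$, and set

$$g_n(P)=\zeta_+\big(U(n\tau)e(P)\big)\,e^{-n(h+i\tilde h)} .$$

This function is holomorphic. By Step 1, $\ln|g_n|\le o(n)$ on a disk containing the segment. On the segment $|\zeta_+|\ge\|\psi\|$, so $g_n$ has no zeros there, and $\ln|g_n|\ge-o(n)$ at any fixed point with $G\neq0$.

It follows that $\arg g_n$ changes by only $o(n)$ along the segment. This is Backlund's argument [20]. Make $g_n$ positive at the fixed point. Its real part on the segment extends holomorphically by reflection, and Jensen's formula allows it only $o(n)$ zeros. Between these zeros the argument changes by at most $\pi$.

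The change of $\arg\zeta_+$ around a rectangle in the $(t,k)$ plane is zero. Summing over the segments and using $d\tilde h/dk=-\partial_\perp h$, we obtain

$$\vartheta(n\tau,\kappa)-\vartheta(n\tau,k_\infty)=n\int_B\partial_\perp h\,dk+o(n).$$

For $k=k_\infty$, Eq. (13) gives $u^2\ge4k_\infty\max(\dot w\sin w,0)$. Each full turn of $w$ thus contributes at least $8k_\infty$ to $\int u^2dt$. By Eq. (3), $|\vartheta(n\tau,k_\infty)|\le Cn/k_\infty+O(1)$ with $C$ independent of $k_\infty$.

Letting $n\to\infty$ and then $k_\infty\to\infty$ shows that the limit (4) exists. With the definition of $\varepsilon$ and the Cauchy-Riemann equations for $\ln\lambda$, it is given by

$$\frac{\bar\omega\tau}{2}=\int_B\partial_\perp h\,dk=\int_B d\arg\lambda+\int_B\partial_\perp\varepsilon\,dk . \tag{20}$$

All integrals are taken on the sheet $q>0$.

*Step 3: the two integrals.* The eigenvalue $\lambda$ is real and nonzero at the ends of each band. It crosses the imaginary axis exactly at the zeros of $F$. At such a zero $dF/dk$ has the sign of $S$, while ${\rm Im}\,\lambda$ has the opposite sign by Eq. (8). Every crossing is therefore counterclockwise, and the first integral on the right of Eq. (20) equals $\pi N$.

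On the cut domain that defines $X$, the function $\varepsilon$ vanishes on the bands. By Eq. (19) it also vanishes above the imaginary axis and at infinity. It is harmonic except at $P_\kappa$ and $P_\kappa^*$, where it behaves as $\mp\frac12\ln|k-\kappa|$. Hence

$$\varepsilon=\tfrac12\,[\,g(\cdot,P_\kappa)-g(\cdot,P_\kappa^*)\,], \tag{21}$$

where $g$ is the Dirichlet Green function with singularity $-\ln|k-\kappa|$.

The inward normal derivative of $g$ is $2\pi$ times the density of harmonic measure. Let $p_\pm$ be the probabilities that a path from $P_\kappa$ ends on an upper lip with $q\gtrless0$. Exchanging the sheets interchanges $p_+$ and $p_-$, so the second integral equals $\pi(p_+-p_-)$.

Conjugation maps upper lips to lower lips and reverses $q$. By Eqs. (8) and (9), this gives $X(P_\kappa)=2(p_+-p_-)$. Thus $\bar\omega\tau/2=\pi N+\pi X(P_\kappa)/2$, which is Eq. (10).

## IV. NON-SYMMETRIC TRAPS

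### A. One closed barrier

For $\kappa_2=0$, Eq. (2) gives $v(t)=u(t-T)$. We recover Eq. (5) with $\kappa=\kappa_1$ and $\tau=2T$. All results of Sec. III hold with $\Omega$ replaced by $\Omega/2$. Half-integer and integer resonances then belong to a single series, in agreement with their equal strength in Ref. [6]. The same solution describes a box trap with one central barrier.

### B. Unequal heights of the barriers

Now let $\kappa_1>\kappa_2>0$. Let $U_u$ and $U_v$ be the fundamental matrices built from $u$ and $v$, and put $D_j=k-\kappa_jR(\phi_j)$. The calculation leading to Eq. (6) applies to each barrier:

$$D_1(t)U_v(t-T)=U_u(t)\mathcal M_1,\qquad D_2(t)U_u(t-T)=U_v(t)\mathcal M_2,$$

$$\mathcal M_j=[k-\kappa_jR(\phi_0)]\,e^{-T(k\sigma+\Delta J)/2}.$$

Combining the two identities gives Eq. (6) for $t\geq T$, with $\tau=2T$, $D=D_1(t)D_2(t-T)$ and $\mathcal M=\mathcal M_1\mathcal M_2$. The eigenvalues are $\lambda={\rm tr}\,\mathcal M/2+y$, where

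$$y^2=G=({\rm tr}\,\mathcal M/2)^2-(k^2-\kappa_1^2)(k^2-\kappa_2^2).$$

Assume ${\rm tr}\,\mathcal M\ne0$ at $k=\kappa_1$ and $k=\kappa_2$. Let $B$ consist of the bands in $k>\kappa_1$, with scores $\pm\,{\rm sgn}\,q$ on the upper and lower lips. Define the integer $N$ by $\pi N=\int_Bd\arg\lambda$ on the sheet $q>0$.

The three steps carry over as follows.

1. The bound in Eq. (19) becomes the sum of the bounds for $\kappa_1$ and $\kappa_2$. It still vanishes on the imaginary axis and at infinity.
2. The function $\phi_1+\pi$ solves Eq. (13) at $k=\kappa_1$, so the path of integration starts there.
3. The function $\varepsilon$ has logarithmic poles above both $\kappa_1$ and $\kappa_2$, so Eq. (21) contains one pair of Green functions for each.

With $P_j$ the point above $\kappa_j$ at which $\lambda\ne0$, the result is

$$\bar\omega=\frac\Omega2\left[N+\frac{X(P_1)+X(P_2)}{2}\right]. \tag{22}$$

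For $\cos\phi_0=0$ one finds ${\rm tr}\,\mathcal M/2=k^2\cos WT+\kappa_1\kappa_2$, and the band condition becomes

$$W^2+\frac{|\kappa_1+\kappa_2e^{iWT}|^2}{\sin^2WT}<\Delta^2 . \tag{23}$$

The edges are again the local minima of the left-hand side. At $W=m\Omega/2$ the numerator equals $[\kappa_1+(-1)^m\kappa_2]^2$. Integer resonances are thus governed by the sum of the critical currents and half-integer resonances by their difference. This connects the two configurations simulated in Ref. [6].

## V. CONCLUSIONS

We have shown that, in the acoustic approximation, the final chemical potential difference of a ring with two Josephson barriers is exactly calculable with all phonon modes included. For equal barriers the ladder is continuous, and its step index is fixed by the phase slips that occur before the first sound wave arrives. Consecutive steps meet at exactly periodic states with half-integer frequency. Each step $m\ge1$ contains one resonance edge above the phonon frequency, and the steps become quantized at strong coupling.

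These results bear on phonon spectroscopy. The edges are shifted by an amount that depends on the coupling and can be removed using Eq. (14). The antiresonances give $\Omega$ without any calibration of the barrier.

We have not treated arcs of unequal length. Dispersion, nonlinearity of sound, and the density dependence of $c$ are absent from Eq. (1). They limit the time over which a real condensate follows this solution, and determining that time from the GPE remains open.

## References

1. M. D. Fiske, Rev. Mod. Phys. **36**, 221 (1964).
2. I. O. Kulik, JETP Lett. **2**, 84 (1965).
3. D. S. Goldobin and L. S. Klimenko, arXiv:1608.01462.
4. S. H. Simon and N. R. Cooper, arXiv:1708.02435.
5. S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A **59**, 620 (1999).
6. Y. M. Bidasyuk, O. O. Prikhodko, and M. Weyrauch, arXiv:1607.06590.
7. J. Polo, V. Ahufinger, F. W. J. Hekking, and A. Minguzzi, arXiv:1712.06949.
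8. F. Binanti, K. Furutani, and L. Salasnich, arXiv:2104.11259.
9. A. K. Saha and R. Dubessy, arXiv:2104.09842.
10. Y. Borysenko *et al.*, arXiv:2606.18706.
11. P. Fendley, H. Saleur, and N. P. Warner, Nucl. Phys. B **430**, 577 (1994).
12. E. K. Sklyanin, Funct. Anal. Appl. **21**, 164 (1987).
13. B. K. Berntson, SIGMA **14**, 020 (2018).
14. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
15. M. Sodin and P. Yuditskii, Comment. Math. Helv. **70**, 639 (1995).
16. P. G. Grinevich and S. P. Novikov, arXiv:math-ph/0111039.
17. R. de L. Kronig and W. G. Penney, Proc. R. Soc. London A **130**, 499 (1931).
18. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Chap. 5. A continuum of diameter $d$ has capacity between $d/4$ and $d$.
19. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.
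20. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Sec. 9.4.
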